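\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ba}{\mathbf{a}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bz}{\mathbf{z}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ge}{\epsilon}
\newcommand{\GO}{\Omega}
\newcommand{\ns}{\nabla^s}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
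\newcommand{\ra}{\rangle}
\newcommand{\pf}{\medskip\noindent{\sl Proof}. \ }
\newcommand{\pfof}[1]{\medskip\noindent{\sl Proof of #1}. \ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp convergence of solutions of the Lam\'e system over the whole range of moduli and uniform asymptotic expansions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider isotropic inclusions in an inhomogeneous anisotropic elastic body. We prove that the solution operator outside the inclusions is a bi-Lipschitz function of the bulk and shear moduli on the whole closed square $[0,\infty]^2$. This gives the optimal rate of convergence in every limit of the two moduli. A planar Jordan domain admits such an estimate if and only if it is a quasidisk. We also prove that the asymptotic expansion of the displacement due to a small inclusion holds to every order in a variable background, uniformly over all shapes and all elasticity tensors of the inclusion.
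\end{abstract}

\section{Introduction}

High contrast coefficients occur in the theory of composites, in elastic imaging and in topology optimization. In elasticity the contrast has two components, since the bulk modulus $\kappa$ and the shear modulus $\mu$ of an inclusion may be small or large independently of each other. Cavities, rigid particles, rubber and liquid drops all correspond to different parts of the boundary of the square $[0,\infty]^2$. Two questions are basic here. One is how fast the solutions converge when the moduli approach extreme values. The other is whether the asymptotic expansion for a small inclusion remains valid when they do. In this paper we answer both questions without restrictions on the moduli.

Our starting point is the work of Ammari, Kang, Kim and Lee \cite{AKKL}. For a Lipschitz inclusion in a homogeneous isotropic background, they proved convergence to the rigid inclusion at the rate $\mu^{-1/2}$ when $\lambda=\kappa-2\mu/d$ is bounded, and to the cavity at the rate $(\kappa+\mu)^{1/4}$. They left open whether these rates are optimal, and the computations in \cite{CDGH} suggested that they are not. Fu and Jing \cite{FJ} then proved linear rates, uniformly for periodic arrays, in three regimes: $\kappa+\mu\to0$; $\mu\to\infty$ with $\kappa$ comparable to $\mu$; and $\kappa\to\infty$ with $\mu$ fixed. We also mention the rigid limit without a bound on $\lambda$ \cite{BLL}, power series at a fixed Poisson ratio \cite{PHCG}, a square root rate in variable backgrounds \cite{EGH}, and the recent estimates near the rigid and cavity limits for nearly touching inclusions \cite{LZ}.

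Our first result compares any two materials $(\kappa,\mu)$ and $(\kappa',\mu')$ in $[0,\infty]^2$. We show that the distance between the two solution operators is bounded above and below by constant multiples of
$$
\Big|\frac{\kappa}{1+\kappa}-\frac{\kappa'}{1+\kappa'}\Big|+\Big|\frac{\mu}{1+\mu}-\frac{\mu'}{1+\mu'}\Big|
$$
(see Theorem \ref{thm1}). The three rates of \cite{FJ} are special cases of the upper bound. The fluid limit $\mu\to0$, the limit $\mu\to\infty$ with $\kappa$ bounded, and the limits in which one modulus vanishes while the other blows up are included. The background tensor need only be measurable, the dimension is arbitrary, and each of any number of well separated inclusions may have its own moduli. The inclusions may have fractal boundaries. We show that our geometric assumption is necessary among planar Jordan domains, and that the isotropy of the inclusions cannot be dropped.

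Our second result concerns the expansion of the displacement as the diameter of the inclusion tends to zero. At fixed contrast it was derived in \cite{AKNT}, and to leading order in variable anisotropic backgrounds in \cite{BBFM}. For the conductivity equation, the uniformity of the leading term with respect to the contrast is due to Nguyen and Vogelius \cite{NV}. For elasticity, uniformity up to an error $\Ge^{2d}$ was proved in \cite{AKKL} under a bound on $\lambda$, which is described there as necessary. The authors expected the result to extend to variable backgrounds. We prove uniformity to every order, in any background that is smooth near the inclusion, over all measurable shapes and all tensors of the inclusion (see Theorem \ref{thm2}). In particular no bound on $\lambda$ is needed. In two dimensions a variable background can produce a logarithmic term, which has to be added to the formula of \cite{AKKL}.

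The proofs in \cite{AKKL,FJ} rest on layer potentials on the interface. We show instead that the strain and the stress are both bounded in $L^2$, independently of the moduli, and then use reciprocity. The bound comes from a two-block version of Stewart's theorem on scaled projections \cite{St}; see \cite{ACRS} for that theorem in Hilbert spaces. On smooth domains, the dependence of the interior problems on the Poisson ratio is the classical subject of the Cosserat spectrum \cite{Mi}. For the expansion we use Dirichlet-to-Neumann maps on a sphere around the inclusion, a device familiar from topological sensitivity analysis \cite{GGM}.

The plan is the following. Section 2 formulates the problem for finite and extreme moduli at once. Section 3 contains the bounds on strain and stress, and section 4 the convergence theorem. In section 5 we treat boundary value problems and nearly incompressible backgrounds. Section 6 is devoted to the expansion. In section 7 we examine the hypotheses of the convergence theorem.

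\section{Problem setting and formulation of the limiting problems}

Let $d\ge2$, and let $\GO$ be $\RR^d$ or a bounded Lipschitz domain. We write $\ns\Bv$ for the symmetric gradient, $\Psi$ for the space of infinitesimal rigid motions, and $\|\cdot\|_G$ for the $L^2$-norm on a set $G$. Let $V=H^1(\GO)^d/\Psi$ if $\GO$ is bounded. If $\GO=\RR^d$, let $V$ be the space of fields with gradient in $L^2$, modulo constants. By Korn's inequality, $V$ is a Hilbert space with the norm $\|\ns\Bv\|_\GO$.

Elasticity tensors are regarded as symmetric operators on the space of symmetric matrices, and $\II$ is the identity. The background tensor $\CC^0(x)$ is measurable and satisfies $L^{-1}\II\le\CC^0\le L\II$ in $\GO$. Let $PA=d^{-1}(\operatorname{tr}A)I$ and $P'=\II-P$ be the hydrostatic and deviatoric projections.

We work with bounded uniform domains, that is, the bounded $(\varepsilon,\delta)$-domains of \cite{Jo}. Such a domain $G$ is a John domain, and it has the following properties.
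\begin{itemize}
\item[(F1)] $|\p G|=0$, and there is a bounded extension operator $H^1(G)\to H^1(\RR^d)$ \cite{Jo}.
\item[(F2)] Each $f\in L^2(G)$ of mean zero is the divergence of some $\Bw\in H^1_0(G)^d$ with $\|\nabla\Bw\|_G\le C\|f\|_G$. Also, $\inf_{\psi\in\Psi}\|\Bv-\psi\|_{H^1(G)}\le C\|\ns\Bv\|_G$ for $\Bv\in H^1(G)^d$ \cite{ADM,DRS}.
\item[(F3)] If $d\ge3$, then for each $\Bv\in H^1(G)^d$ there is $\Bw$ with $P'\ns\Bw=0$ and $\|\nabla(\Bv-\Bw)\|_G\le C\|P'\ns\Bv\|_G$ \cite[Theorem 1.1]{LG}.
\end{itemize}
We call a pair $(B,Q)$ {\it admissible} if $\overline B\subset Q$ and $B$, $Q$, $Q\setminus\overline B$ are bounded uniform domains. A bounded Lipschitz domain with connected complement forms such a pair with arbitrarily small neighborhoods $Q$. So does a quasidisk, that is, the image of a disk under a quasiconformal map of the plane: one takes for $Q$ the image of a slightly larger disk.

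Let $D=D_1\cup\dots\cup D_n$ and $D^c=\GO\setminus D$. We assume that there are disjoint sets $Q_j\subset\GO$ such that each $(D_j,Q_j)$ is similar to one of finitely many fixed admissible pairs. In sections 2--4, {\it constants depend only on $d$, $L$ and these pairs}. They do not depend on the number or the sizes of the inclusions.

Let $Z_j$ be the space of fields in $H^1(\RR^d)^d$ that vanish a.e.\ outside $D_j$, and let $Z=\bigoplus_jZ_j\subset V$. Subtracting a rigid motion by (F2), extending by (F1), and in the second case multiplying by a cut-off function, we obtain two scale invariant extension properties.
\begin{itemize}
\item[(E1)] For $\Bv\in H^1(Q_j)^d$ there is $\tilde\Bv\in\Bv+Z_j$ with $\|\ns\tilde\Bv\|_{D_j}\le C\|\ns\Bv\|_{Q_j\setminus D_j}$.
\item[(E2)] For $\Bv\in H^1(D_j)^d$ there is $\hat\Bv\in H^1_0(Q_j)^d$ with $\ns\hat\Bv=\ns\Bv$ in $D_j$ and $\|\ns\hat\Bv\|_{Q_j}\le C\|\ns\Bv\|_{D_j}$.
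\end{itemize}
By (E1), $\|\ns\Bv\|_{D^c}$ is equivalent to the quotient norm of $Y:=V/Z$, and we take it as the norm of $Y$. A {\it load} is an element $\ell$ of $Y^*$, that is, a bounded functional on $V$ which vanishes on $Z$. Its norm $\|\ell\|$ in $Y^*$ is equivalent to its norm in $V^*$.

The moduli of the inclusions form a point $p=(\kappa_j,\mu_j)_{j=1}^n$ of $[0,\infty]^{2n}$. We call $p$ {\it regular} if all its entries are positive and finite. The tensor of the inclusions is then $\CC_p=d\kappa_jP+2\mu_jP'$ in $D_j$. Put $t(s)=s/(1+s)$ and $t(\infty)=1$. For arbitrary $p$ and $q=(\kappa_j',\mu_j')_{j=1}^n$ define
\begin{align*}
\TT_p&=t(d\kappa_j)P+t(2\mu_j)P'\quad\mbox{in }D_j,\\
\rho(p,q)&=\max_j\max\big\{|t(d\kappa_j)-t(d\kappa_j')|,\ |t(2\mu_j)-t(2\mu_j')|\big\}.
\end{align*}
Thus $\rho(p,q)$ is the norm of $\TT_p-\TT_q$. For regular $p$ we have $\TT_p=\CC_p(\II+\CC_p)^{-1}$, so Hooke's law for the stress $\sigma$ can be written as
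\begin{equation}\label{hooke}
\sigma=\CC^0\ns\Bu\quad\mbox{in }D^c,\qquad(\II-\TT_p)\sigma=\TT_p\ns\Bu\quad\mbox{in }D.
\end{equation}
In this form it makes sense for every $p$. If all moduli vanish, which we write as $p=0$, it says that $\sigma=0$ in $D$. If all are infinite, which we write as $p=\infty$, it says that $\Bu$ is rigid in each $D_j$. If $\mu_j=0$, the stress in $D_j$ is a pressure. If $\mu_j=\infty$ and $\kappa_j<\infty$, then $P'\ns\Bu=0$ in $D_j$, and the inclusion can still dilate.

An {\it incident field} is a field $\Bh\in H^1_{\rm loc}(\GO)^d$ such that $\int_D\CC^0\ns\Bh:\ns\Bz=0$ for all $\Bz\in Z$. Every solution of $\nabla\cdot\CC^0\ns\Bh=0$ in $\GO$ is one. The transmission problem is to find $(\Bu,\sigma)$ satisfying \eqref{hooke} and
\begin{equation}\label{trans}
\Bu-\Bh\in V,\quad\sigma-\CC^0\ns\Bh\in L^2(\GO),\quad\int_\GO(\sigma-\CC^0\ns\Bh):\ns\phi=0\quad\mbox{for all }\phi\in V.
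\end{equation}
We denote the displacement by $\Bu_p$. For $\GO=\RR^d$ and constant isotropic $\CC^0$, the fields $\Bu_p$, $\Bu_0$ and $\Bu_\infty$ are those of \cite{AKKL}.

It is convenient to work with a load instead, and to look for $(\Bu,\sigma)\in V\times L^2(\GO)$ satisfying \eqref{hooke} and
\begin{equation}\label{load}
\int_\GO\sigma:\ns\phi=\ell(\phi)\quad\mbox{for all }\phi\in V.
\end{equation}
The two problems are equivalent. Given $\Bh$, let $\hat\Bh\in V$ be the sum of the extensions (E2) of $\Bh|_{D_j}$, and put $\ell(\phi)=\int_\GO\CC^0\ns\hat\Bh:\ns\phi$. This is a load, and
\begin{equation}\label{loadh}
\|\ell\|\le C\|\ns\Bh\|_D.
\end{equation}
Adding $\hat\Bh-\Bh$ to $\Bu$ and $\CC^0\ns(\hat\Bh-\Bh)$ to $\sigma$ turns \eqref{trans} into \eqref{load}. It changes neither the strain and stress in $D$ nor the differences $\Bu_p-\Bu_q$. Conversely, given a load $\ell$, define $\Bh\in V$ by $\int_\GO\CC^0\ns\Bh:\ns\phi=\ell(\phi)$. Then $\Bh$ is an incident field, $\|\ns\Bh\|_\GO\le L\|\ell\|$, and \eqref{trans} coincides with \eqref{load}.

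\section{Strain and stress estimates}

The energy controls the strain only where the material is stiff, and the stress only where it is soft. The next lemma controls both, whatever the moduli and their ratio.

\begin{lem}\label{local}
Let $p$ be regular and $\Bu\in H^1(Q_j)^d$.
\begin{itemize}
\item[{\rm(i)}] If $\int_{D_j}\CC_p\ns\Bu:\ns\Bz=0$ for all $\Bz\in Z_j$, then $\|\ns\Bu\|_{D_j}\le C\|\ns\Bu\|_{Q_j\setminus D_j}$.
\item[{\rm(ii)}] If a symmetric matrix field $\tau\in L^2(Q_j)$ is divergence free in $Q_j$ and equals $\CC_p\ns\Bu$ in $D_j$, then $\|\tau\|_{D_j}\le C\|\tau\|_{Q_j\setminus D_j}$.
\end{itemize}
\end{lem}

We first derive from it the solvability of all the limiting problems.

\begin{lem}\label{global}
For every $p\in[0,\infty]^{2n}$ and every load $\ell$, problem \eqref{hooke}, \eqref{load} has a solution with
\begin{equation}\label{bound}
\|\ns\Bu\|_\GO+\|\sigma\|_\GO\le C\|\ell\|.
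\end{equation}
All solutions have the same class in $Y$, which we denote by $G_p\ell$.
\end{lem}

\pf For regular $p$ the Lax--Milgram lemma gives a solution, and the test function $\Bu$ gives $\|\ns\Bu\|_{D^c}\le L\|\ell\|$. Write $\ell(\phi)=\int_\GO F:\ns\phi$ with $F$ symmetric, $F=0$ in $D$ and $\|F\|_{D^c}=\|\ell\|$. Then $\sigma-F$ is divergence free. We apply Lemma \ref{local} to $\Bu$ and $\tau=\sigma-F$, square, and sum over $j$. Since the $Q_j$ are disjoint, this gives \eqref{bound}.

A general $p$ is a limit of regular points. By \eqref{bound}, a subsequence of the corresponding solutions converges weakly, and \eqref{hooke}, \eqref{load} and \eqref{bound} pass to the limit.

For any solution put $\zeta=\ns\Bu+\sigma$ in $D$. By \eqref{hooke},
\begin{equation}\label{zeta}
\sigma=\TT_p\zeta,\qquad\ns\Bu=(\II-\TT_p)\zeta\quad\mbox{in }D.
\end{equation}
Hence $\sigma:\ns\Bu\ge0$ in $D$. If $\ell=0$, the test function $\Bu$ now gives $\ns\Bu=0$ in $D^c$. This proves uniqueness in $Y$. \qed

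Let $J_p[\Bv]=\int_{D^c}\CC^0\ns\Bv:\ns\Bv+\sum_j\big(d\kappa_j\|P\ns\Bv\|_{D_j}^2+2\mu_j\|P'\ns\Bv\|_{D_j}^2\big)$, with $\infty\cdot0=0$. By \eqref{hooke}, $J_p[\Bu]$ is finite, and \eqref{load} restricted to fields of finite energy is the Euler equation of the variational principle
\begin{equation}\label{energy}
\ell(G_p\ell)=\max_{\Bv\in V}\big(2\ell(\Bv)-J_p[\Bv]\big).
\end{equation}
So our solutions are the usual variational ones.

The proof of Lemma \ref{local} uses the following fact about scaled projections (compare \cite{St,ACRS}).

\begin{lem}\label{proj}
Let $P,P'$ be complementary orthogonal projections in a Hilbert space, and let $X$ be a closed subspace. Suppose that for $R=P$ and for $R=P'$,
\begin{equation}\label{lift}
\mbox{for each $x\in X$ there is $y\in X$ with $Ry=Rx$ and $\|y\|\le K\|Rx\|$.}
\end{equation}
Let $W=aP+bP'$ with $a,b>0$, and let $\Pi$ be the projection onto $X$ which is orthogonal for $\la W\cdot,\cdot\ra$. Then $\|\Pi\|\le1+2K$.
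\end{lem}

\pf By symmetry we may assume $a\ge b$. Let $x=\Pi f$. Then
$$
a\|Px\|^2\le\la Wx,x\ra\le\la Wf,f\ra\le a\|f\|^2.
$$
So there is $y\in X$ with $Py=Px$ and $\|y\|\le K\|f\|$. The vector $z=x-y$ lies in $X$ and satisfies $Wz=bz$. Therefore $\la f-x,z\ra=0$, that is, $\|z\|^2=\la f-y,z\ra$. It follows that $\|x\|\le\|y\|+\|f-y\|\le(1+2K)\|f\|$. \qed

\pfof{Lemma \ref{local}} By Korn's inequality,
$$
X_0=\ns Z_j\quad\mbox{and}\quad X_1=\ns H^1(D_j)^d
$$
are closed subspaces of the space of symmetric matrix fields in $L^2(D_j)$. We check the scale invariant condition \eqref{lift} for both.

Let $x=\ns\Bz\in X_0$. Since $\nabla\cdot\Bz$ has mean zero in $D_j$, the case $R=P$ follows from (F2). The Fourier transform gives $\|\nabla\cdot\Bz\|\le\|\ns\Bz\|$. Hence $\|Px\|^2\le\frac1d\|x\|^2$ and $\|x\|^2\le2\|P'x\|^2$. So for $R=P'$ we may take $y=x$.

Let $x=\ns\Bv\in X_1$. For $R=P$ we take for $y$ the Hessian of the Newtonian potential $\Delta^{-1}(1_{D_j}\nabla\cdot\Bv)$. For $R=P'$ and $d\ge3$ we take $y=\ns(\Bv-\Bw)$ with $\Bw$ from (F3). In two dimensions (F3) is false, but the entries of $P'\ns\Bv$ are, up to sign, the real and imaginary parts of $f=\bar\p(v_1+iv_2)$. Let $w_1+iw_2$ be the Cauchy transform of $1_{D_j}f$. Then $P'\ns\Bw=P'\ns\Bv$ in $D_j$, and $\|\nabla\Bw\|_{\RR^2}\le C\|f\|_{D_j}$ because the Beurling transform is an isometry of $L^2$. We take $y=\ns\Bw$.

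By Lemma \ref{proj} with $W=\CC_p$, the projections $\Pi_0$ and $\Pi_1$ onto $X_0$ and $X_1$ are bounded independently of $p$.

To prove (i), take $\tilde\Bu$ from (E1). The hypothesis says that $\ns\Bu=\ns\tilde\Bu-\Pi_0\ns\tilde\Bu$ in $D_j$, and the estimate follows.

To prove (ii), write $\Pi_1\tau=\ns\Bv$ and take $\hat\Bv$ from (E2). In $D_j$ we have $\tau\in\CC_pX_1$, so $\tau$ is orthogonal to $\tau-\Pi_1\tau$ in $L^2(D_j)$. Thus
$$
\|\tau\|_{D_j}^2=\int_{D_j}\tau:\ns\Bv=-\int_{Q_j\setminus D_j}\tau:\ns\hat\Bv\le C\|\tau\|_{Q_j\setminus D_j}\|\tau\|_{D_j}.
$$
This gives (ii). \qed

\section{Convergence of solutions with optimal rates}

In terms of $\zeta=\ns\Bu+\sigma$, Betti's reciprocity identity takes a form in which extreme moduli play no special role.

\begin{lem}\label{betti}
Let $(\Bu,\sigma)$ and $(\Bu',\sigma')$ be any solutions of \eqref{hooke}, \eqref{load} with data $(p,\ell)$ and $(q,\ell')$, respectively. Then $\ell'(G_q\ell)=\ell(G_q\ell')$ and
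\begin{equation}\label{recip}
\ell'(G_p\ell-G_q\ell)=\int_D(\TT_q-\TT_p)\zeta:\zeta'.
\end{equation}
\end{lem}

\pf The tensors $\TT_p$ and $\TT_q$ commute. By \eqref{load} and \eqref{zeta},
$$
\ell'(G_p\ell)-\ell(G_q\ell')=\int_D(\sigma':\ns\Bu-\sigma:\ns\Bu')=\int_D(\TT_q-\TT_p)\zeta:\zeta'.
$$
The case $p=q$ shows that $G_q$ is symmetric, and \eqref{recip} follows. \qed

We can now state our first main result. For regular $p$ put $\theta_j(p)=2\mu_j/(d\kappa_j+2\mu_j)$, which is a function of the Poisson ratio of $D_j$.

\begin{thm}\label{thm1}
Let $\Bu_p$ be the solution of \eqref{hooke}, \eqref{trans}. There is a constant $C$, depending only on $d$, $L$ and the admissible pairs, with the following properties.
\begin{itemize}
\item[{\rm(i)}] For all $p,q\in[0,\infty]^{2n}$,
\begin{equation}\label{main}
C^{-1}\rho(p,q)\le\sup_{\Bh}\frac{\|\ns(\Bu_p-\Bu_q)\|_{D^c}}{\|\ns\Bh\|_D}\le C\rho(p,q),
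\end{equation}
where the supremum is over the incident fields with $\|\ns\Bh\|_D\ne0$.
\item[{\rm(ii)}] Let $p$ be regular, with smallest entry $m_-$ and largest entry $m_+$. For every incident field with $\|\ns\Bh\|_D=1$,
\begin{gather}
\frac1{C(1+m_+)}\le\|\ns(\Bu_p-\Bu_\infty)\|_{D^c}\le\|\ns(\Bu_p-\Bu_\infty)\|_\GO\le\frac C{1+m_-},\label{rigid}\\
\frac{m_-}{C(1+m_-)}\le\|\ns(\Bu_p-\Bu_0)\|_{D^c}\le\frac{Cm_+}{1+m_+}.\label{hole}
\end{gather}
\item[{\rm(iii)}] For regular $p,q$ and every incident field,
$$
\|\ns(\Bu_p-\Bu_q)\|_\GO\le C\big(\rho(p,q)+\max_j|\theta_j(p)-\theta_j(q)|\big)\|\ns\Bh\|_D.
$$
\end{itemize}
\end{thm}

Let us compare this with \cite[Theorem 4.2]{AKKL}. In the setting of that paper, $\|\ns\Bh\|_D$ is equivalent to the $H^{-1/2}(\p D)$-norm of the traction of $\Bh$. Outside $D$, the difference of two solutions is a single layer potential whose density is controlled by its strain in $D^c$ (see the proof of \cite[Lemma 3.2]{AKKL}). So our norms are equivalent to the ones used there. If $\mu\to\infty$ with $\lambda$ bounded, then \eqref{rigid} shows that the error is exactly of order $\mu^{-1}$ for every $\Bh$ that is not rigid. By \eqref{main}, the optimal rate in the cavity limit is $\kappa+\mu$.

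The function $\theta_j$ is locally Lipschitz for $\rho$ on the closed square, except at $(0,0)$ and $(\infty,\infty)$. So (ii) and (iii) give a linear rate inside an inclusion as well, in every limit other than the cavity.

\pfof{Theorem \ref{thm1}} (i) By \eqref{recip} and \eqref{bound},
\begin{equation}\label{Glip}
\|G_p-G_q\|_{Y^*\to Y}\le C\rho(p,q).
\end{equation}
Together with \eqref{loadh}, this is the upper bound.

For the lower bound let $p\ne q$. Choose $j$ and a constant symmetric matrix $A$ with $|A|=1$, either scalar or trace free, such that $\TT_pA=aA$ and $\TT_qA=a'A$ in $D_j$ with $|a-a'|=\rho(p,q)$. Let $\Bw\in H^1_0(Q_j)^d$ be the extension (E2) of $x\mapsto Ax$. Put
$$
\Bu=(1-a)\Bw,\qquad\sigma=aA\,1_{D_j}+1_{D^c}\CC^0\ns\Bu,
$$
and define $\ell$ by \eqref{load}. Since $\sigma$ is constant in each inclusion, $\ell$ vanishes on $Z$. So $\ell$ is a load, and $\|\ell\|\le C|D_j|^{1/2}$. The pair $(\Bu,\sigma)$ satisfies \eqref{hooke}, and $\zeta=A1_{D_j}$. Define $\ell'$ in the same way from $a'$. Then \eqref{recip} gives $|\ell'(G_p\ell-G_q\ell)|=\rho(p,q)|D_j|$, so that
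$$
\|G_p\ell-G_q\ell\|_Y\ge C^{-1}\rho(p,q)|D_j|^{1/2}.
$$
The incident field associated with $\ell$ satisfies $\|\ns\Bh\|_D\le C|D_j|^{1/2}$, and $\|\ns\Bh\|_D\ne0$ by the upper bound. This proves (i).

(ii) The upper bounds in $D^c$ follow from (i). In $D$ we have $\ns(\Bu_p-\Bu_\infty)=(\II-\TT_p)\zeta$, and $\|\zeta\|_D\le C$ by \eqref{bound}. This completes the upper bounds.

Let $\sigma_p$ be the stress of $\Bu_p$. By \eqref{trans},
$$
\int_\GO\CC^0\ns(\Bu_p-\Bh):\ns\phi=\int_D(\CC^0\ns\Bu_p-\sigma_p):\ns\phi .
$$
Taking $\phi=\Bu_p-\Bh$ and using \eqref{zeta}, we get $\|\ns(\Bu_p-\Bh)\|_\GO\le C\|\zeta\|_D$. Hence $1=\|\ns\Bh\|_D\le C\|\zeta\|_D$. We now apply Lemma \ref{local}(i) to $\Bu_p-\Bu_\infty$ and Lemma \ref{local}(ii) to $\sigma_p-\sigma_0$. This gives
$$
\|(\II-\TT_p)\zeta\|_D\le C\|\ns(\Bu_p-\Bu_\infty)\|_{D^c},\qquad\|\TT_p\zeta\|_D\le C\|\ns(\Bu_p-\Bu_0)\|_{D^c},
$$
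and the lower bounds follow.

(iii) Fix $j$, and let $\theta=\theta_j(p)$ and $\theta'=\theta_j(q)$. In $D_j$ the tensors $\CC_p$ and $\CC_q$ are multiples of $W=(1-\theta)P+\theta P'$ and $W'=(1-\theta')P+\theta'P'$. Choose $\Bw\in\Bu_q+Z_j$ such that $W\ns\Bw$ is orthogonal to $X_0$. By Lemma \ref{local}(i),
$$
\|\ns(\Bu_p-\Bw)\|_{D_j}\le C\|\ns(\Bu_p-\Bu_q)\|_{Q_j\setminus D_j}.
$$
Let $x=\ns(\Bw-\Bu_q)\in X_0$, and let $R$ be $P$ or $P'$. Both $\ns\Bw$ and $\ns\Bu_q$ are orthogonal to $X_0\cap\ker R$, since $W$ and $W'$ act on $\ker R$ as positive scalars. With $y$ from \eqref{lift} we therefore have $\|x\|^2=\la x,y\ra$, so $\|x\|\le K\|Rx\|$. Using this for both choices of $R$, we obtain
$$
K^{-2}\|x\|^2\le\la Wx,x\ra=\la(W'-W)\ns\Bu_q,x\ra\le|\theta-\theta'|\,\|\ns\Bu_q\|_{D_j}\|x\|.
$$
We add the two estimates, square, sum over $j$, and use (i) and \eqref{bound}. \qed

If $\CC^0$ is constant, the supremum in \eqref{main} does not change when $\Bh$ is restricted to polynomial solutions. This is the usual Runge argument. Suppose that a symmetric field $\tau\in L^2(D)$ is orthogonal to the strains of all polynomial solutions. Let $\Bw$ be the volume potential solving $\nabla\cdot\CC^0\ns\Bw=\nabla\cdot(1_D\tau)$ in $\RR^d$. The Taylor expansion of the fundamental solution shows that $\Bw$ vanishes near infinity. By analyticity it vanishes in the connected set $\RR^d\setminus\overline D$, so $\Bw\in Z$. Testing with $\hat\Bh$ gives $\int_D\tau:\ns\Bh=\int_D\CC^0\ns\Bw:\ns\Bh=0$ for every incident field. Thus the strains of polynomial solutions are dense in $L^2(D)$ among those of incident fields.

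\section{Boundary value problems}

Let $\GO$ be bounded; constants may now depend on $\GO$. A traction $\Bg\in H^{-1/2}(\p\GO)^d$ which annihilates $\Psi$ defines a load $\ell(\phi)=\la\Bg,\phi\ra$, with $\|\ell\|\le C\|\Bg\|_{H^{-1/2}(\p\GO)}$. We normalize displacements to be orthogonal to $\Psi$ in $L^2(\p\GO)$. Then (E1) and Korn's inequality in $\GO$ give $\|\Bv\|_{H^1(\GO\setminus\overline D)}\le C\|\ns\Bv\|_{D^c}$, so \eqref{Glip} is an estimate in $H^1$. For the Dirichlet problem one takes $V=H^1_0(\GO)^d$, and sections 2--4 apply without change.

For the traction problem the background may become incompressible at the same time, as in the limit studied in \cite{AGKL}. For $0\le\omega<\infty$, let $\Bu_{p,\omega}$ be the solution with traction $\Bg$ and background tensor $\CC^0+\omega P$.

\begin{prop}\label{incomp}
There is a constant $C$, independent of $n$, such that for all $p,q\in[0,\infty]^{2n}$ and $\omega,\omega'\in[0,\infty)$,
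$$
\|\Bu_{p,\omega}-\Bu_{q,\omega'}\|_{H^1(\GO\setminus\overline D)}\le C\big(\rho(p,q)+|t(\omega)-t(\omega')|\big)\|\Bg\|_{H^{-1/2}(\p\GO)}.
$$
\end{prop}

\pf Let $\Bu$ be the solution for a regular $p$ and an arbitrary load $\ell$. As before, $\|\ns\Bu\|_{D^c}\le L\|\ell\|$. We have to bound the pressure in $D^c$. Let $f=1_{D^c}\nabla\cdot\Bu$ and $\Bw_0=\nabla\Delta^{-1}f$. Let $\Ba_j$ be the mean of $\Bw_0$ over $Q_j$, and let $\chi_j\in C_c^\infty(Q_j)$ be a rescaled cut-off function equal to $1$ on $D_j$.

The divergence of $\chi_j(\Bw_0-\Ba_j)$ vanishes in $D_j$, so it has mean zero in $Q_j\setminus\overline{D_j}$. By (F2) it equals $\nabla\cdot\Bb_j$ for some $\Bb_j\in H^1_0(Q_j\setminus\overline{D_j})^d$. The field
$$
\Bw=\Bw_0-\sum_j\big(\chi_j(\Bw_0-\Ba_j)-\Bb_j\big)
$$
is constant in each $D_j$ and has divergence $f$. By Poincar\'e's inequality in $Q_j$, it satisfies $\|\nabla\Bw\|_\GO\le C\|f\|_\GO$. Testing the equation with $\Bw$ gives
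$$
\frac\omega d\|f\|_\GO^2=\ell(\Bw)-\int_{D^c}\CC^0\ns\Bu:\ns\Bw\le C\|\ell\|\,\|f\|_\GO .
$$
Hence $(1+\omega)\|P\ns\Bu\|_{D^c}\le C\|\ell\|$, and the proof of Lemma \ref{global} gives \eqref{bound} uniformly in $\omega$. Both bounds extend to all $p$ by weak limits. The right-hand side of \eqref{recip} acquires the term $(\omega'-\omega)\int_{D^c}P\ns\Bu:P\ns\Bu'$. Its absolute value is at most $C|t(\omega)-t(\omega')|\,\|\ell\|\,\|\ell'\|$, and the result follows. \qed

\section{Uniformity of asymptotic expansions to all orders}

Let $\GO$ be bounded, and let $B_r$ be the ball of radius $r$ about the origin. Fix $r$ such that $\overline{B_{3r}}\subset\GO$, and assume that $\CC^0$ is smooth in $B_{3r}$. Put $\GO_r=\GO\setminus\overline{B_r}$.

The inclusion is now $D=\Ge B$, where $B$ is {\it any measurable subset} of $B_1$. Its tensor is $\CC^1(x/\Ge)$, where $\CC^1$ is {\it any} measurable tensor on $B$ that is bounded and uniformly positive. The bounds on $\CC^1$ will not enter the estimates. Let $\Bu$ and $\BU$ be the normalized solutions with traction $\Bg$, with and without the inclusion.

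If $\ell$ is a bounded functional on $H^1(\GO_r)^d$ which vanishes on $\Psi$, let $\BU^\ell$ be the normalized solution of $\int_\GO\CC^0\ns\BU^\ell:\ns\phi=\ell(\phi)$. It is smooth in $B_r$. The derivative $\p_z^\beta\BN(\cdot,0)$ of the Neumann function is the matrix with normalized columns in $H^1(\GO_r)^d$ determined by
\begin{equation}\label{neumann}
\ell\big(\p_z^\beta\BN(\cdot,0)\Bb\big)=\Bb\cdot\p^\beta\BU^\ell(0)\quad\mbox{for all such $\ell$ and all }\Bb\in\RR^d.
\end{equation}

\begin{thm}\label{thm2}
There are $d\times d$ matrices $M^{kl}_{\alpha\beta}$, for $|\alpha|,|\beta|\ge1$ and $k,l\ge0$, independent of $\Ge$ and $\Bg$, such that for every $m\ge1$ and $0<\Ge<\Ge_0$ we have in $\GO_r$
\begin{equation}\label{expansion}
\Bu=\BU-\sum_{|\alpha|+|\beta|+k+dl\le m+1}\frac{\Ge^{|\alpha|+|\beta|+k+d-2}(\Ge^d\log\Ge)^l}{\alpha!\,\beta!}\,\p_z^\beta\BN(\cdot,0)M^{kl}_{\alpha\beta}\,\p^\alpha\BU(0)+\BE,
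\end{equation}
where
\begin{equation}\label{error}
\|\BE\|_{H^1(\GO_r)}\le C\Ge^{d+m}|\log\Ge|^{\lfloor m/d\rfloor}\|\Bg\|_{H^{-1/2}(\p\GO)}.
\end{equation}
The matrices in \eqref{expansion} are bounded by $C$. The constants $C$ and $\Ge_0$ depend on $\GO$, $r$, $\CC^0$ and $m$, but not on $B$ or $\CC^1$. Moreover:
\begin{itemize}
\item[{\rm(i)}] If $d$ is odd, or if $\CC^0$ is constant near $0$, then the terms with $l\ge1$ vanish and the logarithm in \eqref{error} can be omitted. If $\CC^0$ is constant near $0$, the terms with $0<k<d$ vanish as well.
\item[{\rm(ii)}] Suppose that $(B,Q)$ is admissible, $Q\subset B_1$ and $\CC^1=\CC_p$. Then the expansion holds for all $p\in[0,\infty]^2$, the matrices are Lipschitz functions of $p$ for $\rho$, and $\BE_p-\BE_q$ satisfies \eqref{error} with $C$ replaced by $C'\rho(p,q)$. Here $C'$ depends also on $(B,Q)$.
\end{itemize}
\end{thm}

For constant $\CC^0$ and $m=d$, only the terms with $k=l=0$ remain and the error is $O(\Ge^{2d})$. This is the formula of \cite[Theorem 6.1]{AKKL}, now with no condition on the inclusion. The remainder solves the background equation in $\GO_r$ and is traction free on $\p\GO$. So, by the closed graph theorem, \eqref{error} also holds in $L^\infty(\p\GO)$ whenever such solutions are bounded on $\p\GO$. This is a property of the background alone, and it is implicit in the pointwise use of $\BN$ in \cite{AKKL}. At fixed contrast, expansions in powers of $\Ge$ and $\log\Ge$ are familiar from the theory of singularly perturbed domains \cite{MNP}.

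We need a lemma which concerns only the background. We say that a family $F_\Ge$ of bounded operators is {\it expandable} if for each $m$ there is an operator valued $C^m$ function $F(\Ge,\delta)$ near $(0,0)$ such that $F_\Ge=F(\Ge,\Ge^d\log\Ge)$ for small $\Ge>0$. Sums and products of expandable families are expandable. So is $F_\Ge^{-1}$ if it is uniformly bounded, because then $F(0,0)$ is invertible.

For a symmetric matrix field $\tau\in L^2(\GO)$ let $\Gamma\tau=\ns\Bw$, where $\Bw\in V$ solves $\int_\GO\CC^0\ns\Bw:\ns\phi=\int_\GO\tau:\ns\phi$ for all $\phi\in V$. Define $\Gamma_\Ge$ on $L^2(B_1)$ by $(\Gamma_\Ge\tau)(y)=\Gamma[\tau(\cdot/\Ge)](\Ge y)$.

\begin{lem}\label{gamma}
The family $\Gamma_\Ge$ is expandable. If $d$ is odd or $\CC^0$ is constant near $0$, the function $\Gamma(\Ge,\delta)$ can be taken independent of $\delta$. In the latter case $\Gamma_\Ge=\Gamma_0+O(\Ge^d)$.
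\end{lem}

\pf Let $\mathcal Q$ be a parametrix of the elliptic operator $\nabla\cdot\CC^0\ns$ in $B_{3r}$. By interior regularity and the symmetry of $\Gamma$, the operator $\Gamma-\ns\mathcal Q\,\nabla\cdot$ has a smooth kernel near the origin. So $\Gamma$ is there a classical pseudodifferential operator of order $0$. The homogeneous terms of its symbol satisfy $a_{-j}(x,-\xi)=(-1)^ja_{-j}(x,\xi)$, since this parity holds for differential operators and is preserved by composition and by the construction of a parametrix.

We use the standard expansion of the kernel of such an operator \cite[Section 7.1]{HW}. It states that for each $m$ the kernel of $\Gamma-a_0(x,D)$ has the form
$$
\sum_{j=1}^{m+d}k_j(x,x-x')+\log|x-x'|\sum_{j=d}^{m+d}\pi_j(x,x-x')+k_*(x,x').
$$
Here $k_*$ is of class $C^m$, the function $k_j(x,z)$ is smooth for $z\ne0$ and homogeneous of degree $j-d$ in $z$, and
\begin{equation}\label{logcoef}
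\pi_j(x,z)=-\frac1{(2\pi)^d(j-d)!}\int_{|\xi|=1}(iz\cdot\xi)^{j-d}a_{-j}(x,\xi)\,dS(\xi).
\end{equation}
Put $\delta=\Ge^d\log\Ge$. Then $\Gamma_\Ge$ is the sum of $a_0(\Ge y,D)$ and of the operator with kernel
$$
\sum_{j=1}^{m+d}\Ge^jk_j(\Ge y,y-y')+\sum_{j=d}^{m+d}\big(\Ge^j\log|y-y'|+\Ge^{j-d}\delta\big)\pi_j(\Ge y,y-y')+\Ge^dk_*(\Ge y,\Ge y').
$$
The singularities of these kernels and of their derivatives in $(\Ge,\delta)$ are integrable. By Schur's test, the second operator is a $C^m$ function of $(\Ge,\delta)$. The first is smooth in $\Ge$. Indeed, the norm on $L^2(B_1)$ of an operator $b(y,D)$ is bounded by the suprema over $B_2\times\RR^d$ of finitely many $y$-derivatives of $b$, as one sees by cutting off and expanding in a Fourier series in $y$.

If $d$ is odd, the integrand in \eqref{logcoef} is odd, so $\pi_j=0$. If $\CC^0$ is constant near $0$, then $\Gamma-a_0(D)$ has a smooth kernel there. This proves the last two assertions. \qed

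\pfof{Theorem \ref{thm2}} We first reduce the problem to the sphere $\p B_\Ge$. Let $\Xcal=H^{1/2}(\p B_1)^d/\Psi$, a Hilbert space which we identify with its dual. Let $\gamma:H^1(B_1)^d/\Psi\to\Xcal$ be the trace, and put $\gamma_\Ge\Bv=\gamma[\Ge^{-1}\Bv(\Ge\,\cdot)]$.

We define three symmetric operators $A_\Ge$, $\Lambda^0_\Ge$ and $\Lambda_\Ge$ on $\Xcal$. Their quadratic forms at $f$ are $\Ge^{-d}$ times the least value of $\int\CC\ns\Bv:\ns\Bv$ among fields with $\gamma_\Ge\Bv=f$. For $A_\Ge$ the integral is over $\GO\setminus B_\Ge$ with $\CC=\CC^0$. For $\Lambda^0_\Ge$ it is over $B_\Ge$ with $\CC=\CC^0$, and for $\Lambda_\Ge$ it is over $B_\Ge$ with the inclusion present. Only $\Lambda_\Ge$ depends on the inclusion. Korn's inequality and the trace and extension theorems in $B_1$ and $B_2\setminus\overline{B_1}$ give
\begin{equation}\label{coercive}
C^{-1}\le A_\Ge\le C,\qquad C^{-1}\le\Lambda^0_\Ge\le C.
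\end{equation}
Put $S_\Ge=(A_\Ge+\Lambda^0_\Ge)^{-1}$ and $R_\Ge=(A_\Ge+\Lambda_\Ge)^{-1}$.

Let $f=\gamma_\Ge\Bu$ and $h=\gamma_\Ge\BU$. The field $\Bu-\BU$ has least energy outside $B_\Ge$ for its trace, and $\Bu$ and $\BU$ have least energy inside for their respective tensors. Subtracting the weak equations for $\Bu$ and $\BU$, we get $A_\Ge(f-h)+\Lambda_\Ge f-\Lambda^0_\Ge h=0$. Thus $f=R_\Ge S_\Ge^{-1}h$. For $\ell$ as in \eqref{neumann}, the field $\BU^\ell$ has least energy inside $B_\Ge$, and so
\begin{equation}\label{pairing}
\ell(\BU-\Bu)=\int_\GO\CC^0\ns\BU^\ell:\ns(\BU-\Bu)=\Ge^d\la S_\Ge^{-1}(h-f),\gamma_\Ge\BU^\ell\ra=\Ge^d\la\Mcal_\Ge\gamma_\Ge\BU,\gamma_\Ge\BU^\ell\ra,
\end{equation}
where
\begin{equation}\label{Mdef}
\Mcal_\Ge=S_\Ge^{-1}-S_\Ge^{-1}R_\Ge S_\Ge^{-1}.
\end{equation}

Next we expand the operators that do not depend on the inclusion. By the Riesz theorem there is a bounded map $\mathcal J:\Xcal\to L^2(B_1)$, with symmetric matrix values, such that $\la\varphi,\gamma\Bv\ra=\int_{B_1}\mathcal J\varphi:\ns\Bv$. The background solution $\Bw$ with right-hand side $\phi\mapsto\Ge^d\la\varphi,\gamma_\Ge\phi\ra$ satisfies $\gamma_\Ge\Bw=S_\Ge\varphi$ and $\ns\Bw=\Gamma[(\mathcal J\varphi)(\cdot/\Ge)]$. Therefore
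\begin{equation}\label{SJ}
S_\Ge=\mathcal J^*\Gamma_\Ge\mathcal J.
\end{equation}
By Lemma \ref{gamma} and \eqref{coercive}, $S_\Ge^{-1}$ is expandable. The operator $\Lambda^0_\Ge$ is smooth in $\Ge$. Indeed, its inverse is $\gamma\mathcal C_\Ge^{-1}\gamma^*$, where $\mathcal C_\Ge$ is the operator of the coercive form $\int_{B_1}\CC^0(\Ge y)\ns\Bv:\ns\Bv$. Hence $A_\Ge=S_\Ge^{-1}-\Lambda^0_\Ge$ is expandable, and its limit $A_0$ satisfies \eqref{coercive}.

We now isolate the dependence on the inclusion. We have $R_\Ge=\gamma\Bcal_\Ge^{-1}\gamma^*$, where $\Bcal_\Ge$ is defined on $H^1(B_1)^d/\Psi$ by
$$
\la\Bcal_\Ge\Bv,\Bv\ra=\la A_\Ge\gamma\Bv,\gamma\Bv\ra+\int_{B_1\setminus B}\CC^0(\Ge y)\ns\Bv:\ns\Bv+\int_B\CC^1\ns\Bv:\ns\Bv .
$$
Let $\iota\Bv=(\gamma\Bv,1_{B_1\setminus B}\ns\Bv)\in\Xcal\oplus L^2(B_1)$. Then $\Bcal_\Ge=\Bcal_0+\iota^*F_\Ge\iota$, where
$$
F_\Ge=(A_\Ge-A_0)\oplus\big(\CC^0(\Ge\,\cdot)-\CC^0(0)\big).
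$$
This family is expandable, tends to zero, and does not depend on the inclusion. Put $\Kcal=\iota\Bcal_0^{-1}\iota^*$. Since $\CC^1\ge0$, we have $\la\Bcal_0\Bv,\Bv\ra\ge c\|\iota\Bv\|^2$, and hence $\|\Kcal\|\le1/c$, with $c>0$ independent of $B$ and $\CC^1$. The resolvent identity gives
$$
\iota\Bcal_\Ge^{-1}\iota^*=(I+\Kcal F_\Ge)^{-1}\Kcal ,
$$
and $R_\Ge$ is the block of this operator that acts on $\Xcal$.

So the inclusion enters \eqref{Mdef} only through $\Kcal$, and $\Mcal_\Ge=\Mcal(\Ge,\Ge^d\log\Ge,\Kcal)$. Fix a closed ball about $(0,0)$ on which $\|F(\Ge,\delta)\|\le c/2$. There the derivatives of $\Mcal$ in $(\Ge,\delta)$ of order at most $m$ are built by sums and products from $\Kcal$, $(I+\Kcal F)^{-1}$ and the derivatives of $F$ and $S^{-1}$. They are therefore bounded, and Lipschitz in $\Kcal$, on the ball $\|\Kcal\|\le1/c$. Taylor's formula yields
\begin{equation}\label{Mexp}
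\Mcal_\Ge=\sum_{k+dl<m}\Ge^k(\Ge^d\log\Ge)^l\Mcal^{kl}+O\big(\Ge^m|\log\Ge|^{\lfloor m/d\rfloor}\big),
\end{equation}
because every monomial with $k+dl\ge m$ is of the order of the error. The coefficients, and the error divided by its order, are uniformly bounded and Lipschitz in $\Kcal$. By uniqueness of asymptotic expansions, $\Mcal^{kl}$ does not depend on $m$.

By interior regularity,
$$
\gamma_\Ge\BU^\ell=\sum_{1\le|\beta|\le m}\frac{\Ge^{|\beta|-1}}{\beta!}\gamma\big[y^\beta\p^\beta\BU^\ell(0)\big]+O(\Ge^m\|\ell\|),
$$
and likewise for $\BU$. Define the matrices by
$$
\Bb\cdot M^{kl}_{\alpha\beta}\Ba=\la\Mcal^{kl}\gamma[y^\alpha\Ba],\gamma[y^\beta\Bb]\ra,\qquad\Ba,\Bb\in\RR^d.
$$
We insert these expansions and \eqref{Mexp} into \eqref{pairing}, use \eqref{neumann}, and take the supremum over $\|\ell\|\le1$. This proves \eqref{expansion} and \eqref{error}. Note also that $\ell(\BE)=0$ if $\BU^\ell$ is rigid in $B_r$, which is the weak form of the equation for $\BE$ mentioned above.

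Under the assumptions of (i), Lemma \ref{gamma} shows that none of the functions depends on $\delta$. If $\CC^0$ is constant near $0$, then $S_\Ge-S_0$ and $F_\Ge$ are $O(\Ge^d)$, and so is $\Mcal_\Ge-\Mcal^{00}$. This proves (i).

For (ii) it suffices to show that $\|\Kcal_p-\Kcal_q\|\le C\rho(p,q)$ for regular $p,q$. The other values then follow by continuity, in view of Proposition \ref{incomp}. Let $\Bv=\Bcal_0^{-1}\iota^*(\varphi,\tau)$, with the moduli $p$ and $\|(\varphi,\tau)\|\le1$. Then $\|\iota\Bv\|\le1/c$, and the stress of $\Bv$ minus $1_{B_1\setminus B}\tau$ is divergence free in $B_1$. By Lemma \ref{local}, $\zeta=(\II+\CC_p)\ns\Bv$ is bounded in $L^2(B)$. Define $\Bv'$ and $\zeta'$ in the same way from $q$ and $(\varphi',\tau')$. Then
$$
\la(\Kcal_p-\Kcal_q)(\varphi,\tau),(\varphi',\tau')\ra=\int_B(\CC_q-\CC_p)\ns\Bv:\ns\Bv'=\int_B(\TT_q-\TT_p)\zeta:\zeta'\le C\rho(p,q),
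$$
as required. \qed

For $|\alpha|=|\beta|=1$, the matrices $M^{00}_{\alpha\beta}$ form the elastic moment tensor $\mathbb M$ of the inclusion in the homogeneous medium $\CC^0(0)$, since $\Gamma_0$ is the operator $\Gamma$ of that medium in $\RR^d$.

The logarithms do occur when $d=2$. Let $\CC^0=(1+|x|^2)\II$, $B=B_1$ and $\CC^1=2\II$. The operator $\Theta_\Ge=\Lambda_\Ge-\Lambda_\Ge^0$ is smooth in $\Ge$ and positive definite, and \eqref{Mdef} reads $\Mcal_\Ge=(\Theta_\Ge^{-1}+S_\Ge)^{-1}$. So $\mathbb M$ is positive definite. Differentiating in $\delta$ and using \eqref{SJ}, we find that the $M^{01}_{\alpha\beta}$ with $|\alpha|=|\beta|=1$ form the tensor $-\mathbb M\pi_2(0)\mathbb M$.

To see that $\pi_2(0)\ne0$, note that $b(\xi)=a_0(0,\xi)$ is the orthogonal projection onto the matrices $\Ba\otimes\xi+\xi\otimes\Ba$. Modulo smoothing operators, $b(D)\Gamma=\Gamma$ and $b(D)\CC^0\Gamma=b(D)$, so that $\Gamma=b(D)-b(D)|x|^2\Gamma$. The composition formula gives $a_{-2}(0,\xi)=(\Delta b)b$. Since $\operatorname{tr}b^2$ is constant, the trace of this is $-|\nabla b|^2$, and \eqref{logcoef} shows that $\pi_2(0)\ne0$. If $\GO$ is a small disk about $0$, then $\ns\BU(0)$ takes all values as $\Bg$ varies, by comparison with the constant tensor $\II$. So a term of order $\Ge^4\log\Ge$ is present on $\p\GO$ for suitable $\Bg$.

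It was also expected in \cite{AKKL} that the expansion for thin inclusions \cite{BF} is not uniform. This is easy to confirm; see \cite{DV} for the scalar case. Let $d=2$, let $\Bg\in L^2(\p\GO)^d$, and let $\Bu_{\Ge,p}$ be the solution when $D$ is the $\Ge$-neighborhood of a smooth compact arc $\Sigma\subset\GO$ on which $\BU$ is not rigid. Suppose that there are $\Bw_p$ such that $\Bu_{\Ge,p}-\BU-\Ge\Bw_p\to0$ in $L^2(\p\GO)$, uniformly in regular $p$. Fixing one small $\Ge$, we see from Lemma \ref{global} that the $\Bw_p$ are bounded. Hence $\Bu_{\Ge,\infty}\to\BU$ on $\p\GO$. But $\Bu_{\Ge,\infty}$ is the projection of $\BU$, for the background energy, onto the fields that are rigid in $D$. So $\la\Bg,\BU-\Bu_{\Ge,\infty}\ra$ equals the energy of $\BU-\Bu_{\Ge,\infty}$. By Korn's inequality and the trace theorem this is at least $c\inf_{\psi\in\Psi}\|\BU-\psi\|^2_{L^2(\Sigma)}>0$, a contradiction.

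\section{The case of rough or anisotropic inclusions}

Theorem \ref{thm2} needs no hypothesis on the inclusion, while Theorem \ref{thm1} assumes admissibility and isotropy. We show that neither assumption can be removed.

Let $d=2$, and let $D$ be any Jordan domain with $\overline D\subset\GO$. The definitions of $Z$, of incident fields, and of $\Bu_p$ for regular $p$ still make sense. We give $V$ the inner product $\int_\GO\CC^0\ns\Bv:\ns\Bw$. For an incident field $\Bh\in V$ we define $\Bu_\infty$, in accordance with \eqref{energy}, as the orthogonal projection of $\Bh$ onto $V_\infty=\{\Bv\in V:\ns\Bv=0\mbox{ in }D\}$.

\begin{thm}\label{thm3}
The estimate \eqref{main} holds for a Jordan domain $D$ if and only if $D$ is a quasidisk. If $D$ is not a quasidisk, there are incident fields $\Bh_k\in V$ with $\|\ns\Bh_k\|_\GO=1$ such that, for every regular $p$, the corresponding solutions satisfy $\|\ns(\Bu_p-\Bu_\infty)\|_{D^c}\to1$ as $k\to\infty$.
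\end{thm}

So either the solution operators converge to the rigid limit at the linear rate, or they do not converge in norm at all. In the scalar case, the link between quasicircles and the spectral gap of the Neumann--Poincar\'e operator goes back to Ahlfors \cite{Ah}.

\pf Quasidisks are covered by Theorem \ref{thm1}. For the converse we use two known results on Jordan domains. First, restrictions of functions in $C^\infty(\RR^2)$ are dense in $H^1(D)$ \cite{Le}. Second, if every function in $H^1(D)$ extends to a function in $H^1(\RR^2)$, then $D$ is a quasidisk \cite{VGL,Jo}.

The closed subspaces $Z$ and $V_\infty$ are orthogonal, so we can write $V=Z\oplus V_\infty\oplus H$ orthogonally. Each $\Bh\in H$ is an incident field with $\Bu_\infty=0$. For regular $p$, the energy estimate gives $\|\ns(\Bu_p-\Bh)\|_\GO\le C(p)\|\ns\Bh\|_D$. It therefore suffices to find $\Bh_k\in H$ with $\|\ns\Bh_k\|_\GO=1$ and $\|\ns\Bh_k\|_D\to0$.

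Suppose that there is no such sequence. Then the map $\Bv\mapsto\ns\Bv|_D$ is bounded below on $H$. It is also bounded below on $Z$, and the images of $Z$ and $H$ are orthogonal for the weight $\CC^0$. So its range on $V$ is closed in $L^2(D)$. By the density theorem, this range contains $\ns(f\Be_1)$ for every $f\in H^1(D)$. Thus $f\Be_1$ differs by a rigid motion from the restriction of a field in $H^1_{\rm loc}(\GO)^2$. After multiplication by a cut-off function, this extends $f$ to $H^1(\RR^2)$. Hence $D$ is a quasidisk. \qed

We return to the setting of section 2 and allow the inclusions to be anisotropic. Near the rigid and cavity limits the linear rate survives, but elsewhere even continuity can fail.

\begin{prop}\label{aniso}
\begin{itemize}
\item[{\rm(i)}] Let $\Bu$ be the solution for a measurable, bounded and uniformly positive tensor $\CC^1$ on $D$. If $\CC_p\le\CC^1\le\CC_q$ as quadratic forms, with $p,q\in[0,\infty]^{2n}$, then
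$$
\|\ns(\Bu-\Bu_p)\|_{D^c}+\|\ns(\Bu-\Bu_q)\|_{D^c}\le C\rho(p,q)\|\ns\Bh\|_D.
$$
In particular, the cavity and rigid limits are attained at the rates $\|\CC^1\|_{L^\infty}$ and $\|(\CC^1)^{-1}\|_{L^\infty}$.
\item[{\rm(ii)}] Let $D=(0,1)^d$ and $\CC^1A:A=aA_{11}^2+b|A|^2$. There is a load for which the solution has no limit in $Y$ as $(a,b)\to(\infty,0)$, although $\CC^1(\II+\CC^1)^{-1}$ converges.
\end{itemize}
\end{prop}

\pf (i) By \eqref{energy}, the solution operator $G$ for $\CC^1$ satisfies $G_q\le G\le G_p$. These operators are symmetric, so the norms of $G-G_p$ and $G-G_q$ are at most that of $G_p-G_q$. We apply \eqref{Glip} and \eqref{loadh}.

(ii) Let $\Sigma$ be the face of $D$ in $\{x_2=0\}$. Let $\chi$ be a smooth function supported in a small ball about the center of $\Sigma$, not identically zero on $\Sigma$. Put $\Bv=\chi\Be_1$ and $\ell(\phi)=\int_{D^c}\CC^0\ns\Bv:\ns\phi$. The solution $\Bu^{a,b}$ minimizes
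$$
\int_{D^c}\CC^0\ns(\Bu-\Bv):\ns(\Bu-\Bv)+a\|\p_1u_1\|_D^2+b\|\ns\Bu\|_D^2 .
$$
For $b\le a$, compare with the field equal to $\Bv$ in $D^c$ and to $(1-x_2/\eta)_+\Bv$ in $D$, where $\eta=\sqrt{b/a}$. This gives $\|\Bu^{a,b}-\Bv\|_Y^2\le C(a\eta+b/\eta)=2C\sqrt{ab}$. So $\Bu^{a,b}\to\Bv$ along every sequence with $a\to\infty$ and $ab\to0$.

Now fix $b$ and let $a\to\infty$. Comparison with the zero field shows that $\Bu^{a,b}$ is bounded in $V$, and that each weak limit point $\Bw$ satisfies $\p_1w_1=0$ in $D$. The trace of $w_1$ on $\Sigma$ is then independent of $x_1$. The fields with this property form a closed subspace of $Y$ which does not contain $\Bv$. Hence $\liminf_{a\to\infty}\|\Bu^{a,b}-\Bv\|_Y\ge c$, with $c>0$ independent of $b$. So the limit does not exist. \qed

\section{Conclusion}

We have shown that the strain and the stress in isotropic inclusions are bounded independently of both moduli. It follows that the solution operator is bi-Lipschitz on the closed square of moduli, in any measurable background. Among planar Jordan domains this property characterizes quasidisks. We have also shown that the expansion for a small inclusion is uniform to every order over all shapes and materials, provided the background is smooth near the inclusion.

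Two questions remain. We do not know a geometric characterization of the domains for which \eqref{main} holds when $d\ge3$. Also, the constant in \eqref{main} depends on the ratio of the distances between the inclusions to their sizes. Estimates near the rigid and cavity limits for nearly touching inclusions are given in \cite{LZ}, and it would be of interest to find the sharp dependence on the distance over the whole square.

\begin{thebibliography}{99}\small

\bibitem{ADM} G. Acosta, R. G. Dur\'an and M. A. Muschietti, Solutions of the divergence operator on John domains, Adv. Math. 206 (2006), 373--401.

\bibitem{Ah} L. V. Ahlfors, Remarks on the Neumann--Poincar\'e integral equation, Pacific J. Math. 2 (1952), 271--280.

\bibitem{AGKL} H. Ammari, P. Garapon, H. Kang and H. Lee, A method of biological tissues elasticity reconstruction using magnetic resonance elastography measurements, Quart. Appl. Math. 66 (2008), 139--175.

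\bibitem{AKKL} H. Ammari, H. Kang, K. Kim and H. Lee, Strong convergence of the solutions of the linear elasticity and uniformity of asymptotic expansions in the presence of small inclusions, J. Differential Equations 254 (2013), 4446--4464; arXiv:1212.6889.

\bibitem{AKNT} H. Ammari, H. Kang, G. Nakamura and K. Tanuma, Complete asymptotic expansions of solutions of the system of elastostatics in the presence of an inclusion of small diameter and detection of an inclusion, J. Elasticity 67 (2002), 97--129.

\bibitem{ACRS} J. Antezana, G. Corach, M. Ruiz and D. Stojanoff, Weighted projections and Riesz frames, Linear Algebra Appl. 402 (2005), 367--389.

\bibitem{BLL} J. Bao, H. Li and Y. Y. Li, Gradient estimates for solutions of the Lam\'e system with partially infinite coefficients, Arch. Ration. Mech. Anal. 215 (2015), 307--351.

\bibitem{BBFM} E. Beretta, E. Bonnetier, E. Francini and A. L. Mazzucato, Small volume asymptotics for anisotropic elastic inclusions, Inverse Probl. Imaging 6 (2012), 1--23.

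\bibitem{BF} E. Beretta and E. Francini, An asymptotic formula for the displacement field in the presence of thin elastic inhomogeneities, SIAM J. Math. Anal. 38 (2006), 1249--1261.

\bibitem{CDGH} R. Craster, A. Diatta, S. Guenneau and H. Hutridurga, On near-cloaking for linear elasticity, arXiv:1803.01360.

\bibitem{DV} C. Dapogny and M. S. Vogelius, Uniform asymptotic expansion of the voltage potential in the presence of thin inhomogeneities with arbitrary conductivity, Chinese Ann. Math. Ser. B 38 (2017), 293--344.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, Ann. Acad. Sci. Fenn. Math. 35 (2010), 87--114.

\bibitem{EGH} S. Eberle-Blick, H. Garde and N. Hyv\"onen, Direct reconstruction of general elastic inclusions, arXiv:2507.04831.

\bibitem{FJ} X. Fu and W. Jing, Uniform convergence for linear elastostatic systems with periodic high contrast inclusions, Partial Differ. Equ. Appl. (2024); arXiv:2207.05367.

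\bibitem{GGM} S. Garreau, P. Guillaume and M. Masmoudi, The topological asymptotic for PDE systems: the elasticity case, SIAM J. Control Optim. 39 (2001), 1756--1778.

\bibitem{HW} G. C. Hsiao and W. L. Wendland, {\it Boundary Integral Equations}, Springer, Berlin, 2008.

\bibitem{Jo} P. W. Jones, Quasiconformal mappings and extendability of functions in Sobolev spaces, Acta Math. 147 (1981), 71--88.

\bibitem{Le} J. L. Lewis, Approximation of Sobolev functions in Jordan domains, Ark. Mat. 25 (1987), 255--264.

\bibitem{LZ} H. Li and J. Zhang, Gradient concentration in elasticity with nearly touching cavities or inclusions of finite stiffness, arXiv:2611.38661.

\bibitem{LG} F. L\'opez Garc\'{\i}a, Weighted generalized Korn inequalities on John domains, Math. Methods Appl. Sci. 41 (2018); arXiv:1612.04449.

\bibitem{MNP} V. Maz'ya, S. Nazarov and B. Plamenevskij, {\it Asymptotic Theory of Elliptic Boundary Value Problems in Singularly Perturbed Domains}, Birkh\"auser, Basel, 2000.

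\bibitem{Mi} S. G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, Russian Math. Surveys 28 (1973), no. 3, 45--88.

\bibitem{NV} H.-M. Nguyen and M. S. Vogelius, A representation formula for the voltage perturbations caused by diametrically small conductivity inhomogeneities. Proof of uniform validity, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 2283--2315.

\bibitem{PHCG} L. A. Poveda, S. Huepo, V. M. Calo and J. Galvis, Asymptotic expansions for high-contrast linear elasticity, arXiv:1410.0299.

\bibitem{St} G. W. Stewart, On scaled projections and pseudoinverses, Linear Algebra Appl. 112 (1989), 189--193.

\bibitem{VGL} S. K. Vodop'yanov, V. M. Gol'dshtein and T. G. Latfullin, Criteria for extension of functions of the class $L^1_2$ from unbounded plane domains, Siberian Math. J. 20 (1979), 298--301.

\end{thebibliography}

\end{document}
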